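\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\CX{{\mathbb C}}
\def\QX{{\mathbb Q}}
\def\NX{{\mathbb N}}
\def\pp{{\mathbb P}^1({\mathbb C})}
\def\GL{{\rm GL}}
\def\gl{{\rm gl}}
\def\Wr{{\rm wr}}
\def\calD{{\mathcal D}}
\def\calN{{\mathcal N}}
\def\calU{{\mathcal U}}
\def\dx{\partial_x}
\def\dt{\partial_t}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The parameterized Schlesinger theorem]{A Wronskian proof of\\ the parameterized Schlesinger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Mitschi and Singer that the monodromy group of a parameterized linear differential system with regular singularities is Kolchin-dense in its parameterized Picard-Vessiot group. The proof rests on a Wronskian, evaluated at one value of the parameter, and needs no Galois correspondence, no normal form and no embedding theorem for differential fields.
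\end{abstract}
\maketitle

\section{Introduction}

Consider a system
\begin{equation}\label{sys}
\frac{\partial Y}{\partial x}=A(x,t)\,Y
\end{equation}
whose matrix is rational in $x$ and analytic in a multiparameter $t$, and let $Z$ be the fundamental solution equal to the identity at the nonsingular point $x=0$. Continuing $Z$ along a loop multiplies it on the right by a matrix depending on $t$. These matrices form the \emph{parameterized monodromy group} $\Gamma$. It lies in the \emph{parameterized Picard-Vessiot group} $G$ of Cassidy and Singer \cite{CaSi}, or PPV-group, which consists of the substitutions $Z\mapsto Zg$ preserving the algebraic relations among the entries of $Z$ and of its $t$-derivatives.

Suppose that the singularities are regular. When there is no parameter, Schlesinger's theorem says that $\Gamma$ is Zariski-dense in $G$ (\cite{PuSi}, Theorem 5.8). Mitschi and Singer (\cite{MS}, Theorem 4.2) proved that with parameters $\Gamma$ is Kolchin-dense in $G$: a differential polynomial that vanishes on $\Gamma$ vanishes on $G$. They use the parameterized Galois correspondence of \cite{CaSi} to reduce the problem to the rationality of $\Gamma$-invariant elements. Seidenberg's embedding theorem \cite{Sei} turns such an element into a meromorphic function, a local normal form with parameters controls its growth, and a lemma in the spirit of Palais \cite{Pa} leads from rationality for each $t$ to rationality over the base field. The account in \cite{Mi} takes the same route. Dreyfus (\cite{Dr}, Theorem 2.24 of the arXiv version) extended the theorem to irregular singularities, with meromorphic functions as constants, by means of a parameterized Hukuhara-Turrittin theorem and parameterized Stokes operators. We know of no other proofs.

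In this paper we prove the density theorem of \cite{MS} without any of these tools, and without assuming Schlesinger's theorem. We start from a differential polynomial $p$ vanishing on $\Gamma$ instead of from an invariant element. The branches $p(ZM)$, $M\in\Gamma$, of the function $p(Z)$ span a finite-dimensional space, and they all vanish at $x=0$. A Wronskian shows that this span is the full solution space of a linear differential equation with rational coefficients. For $g\in G$ the function $p(Zg)$ satisfies the same equation. It therefore vanishes at $x=0$, which says that $p(g)=0$.

The separate ingredients are known. The construction of an equation from the branches of a function goes back to Riemann \cite{Ri}. Differentiating a system with respect to its parameters and specializing at a generic point are standard devices (see \cite{BCD} and the references in \cite{FW}, respectively). From \cite{MS} we borrow the realization of the PPV-extension by Laurent series and the expansion in a basis of the constants. Baire's theorem and a different Wronskian also occur there, in Lemma 4.1. Our contribution is to combine these into the direct argument above.

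In Section 2 we bound the growth of the $t$-derivatives of $Z$ by variation of constants. In Section 3 we choose a value of the parameter and show that $\Gamma\subset G$. In Section 4 we prove the theorem. Besides elementary function theory and Baire's theorem, we use the analytic dependence of solutions on parameters (\cite{Ca}, Chapter VII) and the \emph{Wronskian criterion}: elements of an ordinary differential field are linearly dependent over the constants exactly when their Wronskian is zero (\cite{PuSi}, Lemma 1.12).

\section{Regular singularities and moderate growth}\label{growthsec}

We work in the setting of \cite{MS}, Section 4. The entries of the $n\times n$ matrix $A$ are rational functions of $x$ with coefficients analytic on a domain $\calU\subset\CX^r$. The singular points $x_1(t),\ldots,x_m(t)$ of (\ref{sys}) vary analytically in disjoint closed disks $D_1,\ldots,D_m$ of $\pp$, and the complement $\calD$ of these disks contains $0$. Passing to a smaller domain $\calU$ changes none of the fields or groups in the theorem. We may thus assume that the entries of $A$ have monic denominators and that the form $A\,dx$ is analytic in $(x,t)$ off the graphs of the $x_j$.\footnote{Write each nonzero entry in lowest terms with monic denominator. Remove from $\calU$ the poles of the coefficients and the zeros of the resultant of numerator and denominator.}

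Let $Z$ be the solution with $Z(0,t)=I_n$. It is analytic in $(x,t)$, as are its continuations along paths avoiding the singular points. Continuation along a loop $\gamma$ in $\calD$ based at $0$ gives $ZM_\gamma$, with $M_\gamma:\calU\to\GL_n(\CX)$ analytic. The $M_\gamma$ form the group $\Gamma$. It is generated by the \emph{parameterized monodromy matrices} $M_1,\ldots,M_m$, which correspond to loops around the disks.

\begin{definition}\label{reg}
Equation (\ref{sys}) is \emph{regular singular at the value} $\tau\in\calU$ if the following holds for each $j$, with $u$ a local coordinate centered at $x_j(\tau)$. There is a matrix $T(u)$, meromorphic at $0$ with $\det T\not\equiv0$, such that $W=TY$ transforms $dY/dx=A(x,\tau)Y$ into
\[
u\,\frac{dW}{du}=B(u)W,\qquad B\text{ analytic at }0 .
\]
\end{definition}

The parameterized regular singularities of \cite{MS}, Definition 2.3, are defined by such a transformation whose Laurent coefficients are moreover analytic in $t$. Fixing $t$ in that transformation shows that the hypothesis of \cite{MS} implies ours at every value $\tau$.

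Let $S\subset\pp$ be a finite set containing $\infty$ but not $0$. At $a\in S$ we use the coordinate $u=x-a$, or $u=1/x$ if $a=\infty$. Let $\calN_S$ be the set of analytic germs at $x=0$ that continue along all paths in $\pp\setminus S$ and have \emph{moderate growth}. This means that every branch, on every sector of finite opening with vertex in $S$, is $O(|u|^{-N})$ as $u\to0$, for some $N$. The set $\calN_S$ is a ring containing the rational functions with poles in $S$. It is closed under differentiation, by Cauchy's estimates on a wider sector, and under taking primitives, by integration along rays.

\begin{lemma}\label{growth}
Let (\ref{sys}) be regular singular at the value $\tau$, and let $S=\{x_1(\tau),\ldots,x_m(\tau),\infty\}$. For every $\alpha\in\NX^r$, the entries of $(\dt^\alpha Z)(x,\tau)$ belong to $\calN_S$.
\end{lemma}

\begin{proof}
Both $Z(x,\tau)$ and its inverse continue along all paths in $\pp\setminus S$. At a point of $S$ take $T$ and $B$ as in Definition \ref{reg}, with $T=I_n$ if $\infty$ is the point in question and is nonsingular. For any branch of $Z(x,\tau)$, the matrix $W=TZ$ satisfies
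\[
u\,\frac{dW}{du}=BW,\qquad u\,\frac{dW^{-1}}{du}=-W^{-1}B .
\]
If $\|B\|\le N$ near $0$, Gronwall's inequality along rays gives $W^{\pm1}=O(|u|^{-N})$ on each sector. So the entries of $Z(x,\tau)^{\pm1}$ lie in $\calN_S$.

For $\alpha\ne0$, Equation (\ref{sys}) and the Leibniz rule give
\[
\dx\bigl(Z^{-1}\dt^\alpha Z\bigr)
=Z^{-1}\sum_{\beta\le\alpha,\ \beta\ne\alpha}\binom{\alpha}{\beta}\,(\dt^{\alpha-\beta}A)\,\dt^\beta Z .
\]
Now set $t=\tau$. The derivatives of $A$ become rational matrices with poles in $S$, so by induction on $|\alpha|$ the right-hand side has entries in $\calN_S$. Taking a primitive and multiplying by $Z(x,\tau)$ completes the induction.
\end{proof}

\section{Parameterized monodromy at a generic point}\label{monsec}

\subsection{The generic point}
Put $\Delta_t=\{\partial_{t_1},\ldots,\partial_{t_r}\}$. Let $F$ be the $\Delta_t$-field of meromorphic functions on $\calU$ generated over $\QX$ by the coefficients of the entries of $A$ and by the entries of $M_1,\ldots,M_m$. This field is countable, and $\Gamma\subset\GL_n(F)$. Since $A\in\gl_n(F(x))$ has no pole at $x=0$, the recursion for the Taylor coefficients of $Z$ shows that $Z\in\GL_n(F[[x]])$.

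\begin{lemma}\label{generic}
There is a point $\tau\in\calU$ at which every element of $F$ is analytic. Evaluating coefficients at $\tau$ defines a field embedding $f\mapsto f^\tau$ of $F((x))$ into $\CX((x))$ that commutes with $\dx$. If $f^\tau\in\CX(x)$, then $f\in F(x)$.
\end{lemma}

\begin{proof}
The polar sets of the elements of $F$ are countably many closed nowhere dense sets, so by Baire's theorem some $\tau$ avoids them all. Evaluation at $\tau$ is a ring homomorphism $F\to\CX$, injective because $F$ is a field. This gives the embedding.

For the last claim, identify $F$ with its image and choose an $F$-linear map $\ell:\CX\to F$ with $\ell(1)=1$. Suppose $bf=a$ with $a,b\in\CX[x]$ and $b$ monic. Applying $\ell$ to coefficients gives $\ell(b)f=\ell(a)$, and $\ell(b)\in F[x]$ is still monic.
\end{proof}

We fix such a $\tau$ from now on and put $S=\{x_1(\tau),\ldots,x_m(\tau),\infty\}$. A loop $\gamma$ in $\pp\setminus S$ based at $0$ can be deformed into $\calD$ without meeting the $x_j(\tau)$. It therefore has a monodromy matrix $M_\gamma\in\Gamma$, and every element of $\Gamma$ arises in this way.

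We let $\Delta_t$ act on polynomials and series in $x$ through their coefficients. For a $\Delta_t$-ring $R$, we write $R\{Y\}$ for the ring of polynomials over $R$ in the entries of an indeterminate $n\times n$ matrix $Y$ and of its derivatives $\dt^\alpha Y$. If $P\in F[x]\{Y\}$ and $M\in\Gamma$, the series $P(ZM)\in F[[x]]$ is the expansion of a function analytic near $(0,\tau)$. Continuation along $\gamma\times\{\tau\}$ commutes with $\Delta_t$ and leaves $x$ and the elements of $F$ unchanged. So it acts by
\begin{equation}\label{cont}
P(ZM)\longmapsto P(ZM_\gamma M).
\end{equation}

\subsection{The parameterized Picard-Vessiot group}
Let $k$ be any $\Delta_t$-field extension of $F$. Let $K$ be the subfield of $k((x))$ generated over $k(x)$ by the entries of all the $\dt^\alpha Z$. It is stable under $\dx$ and $\Delta_t$, and its field of $\dx$-constants is $k$. Thus $K$ is a PPV-extension of $k(x)$ for (\ref{sys}).

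The PPV-group consists of the automorphisms $\sigma$ of $K$ over $k(x)$ that commute with $\dx$ and $\Delta_t$. Such a $\sigma$ is determined by the matrix $g=Z^{-1}\sigma(Z)$, which lies in $\GL_n(k)$ because $\dx g=0$. We denote the group of these matrices by $G(k)$. For differentially closed $k$ it is the group $G(k)$ of \cite{MS}.

Fix a basis $(e_\nu)$ of $k$ over $F$. Each $P\in k[x]\{Y\}$ is a finite sum $\sum e_\nu P_\nu$ with $P_\nu\in F[x]\{Y\}$. For any $X\in\gl_n(F[[x]])$, comparing coefficients of powers of $x$ gives
\begin{equation}\label{basis}
P(X)=0\quad\Longleftrightarrow\quad P_\nu(X)=0\ \text{ for all }\nu .
\end{equation}

\begin{prop}\label{incl}
The group $\Gamma$ is contained in $G(k)$.
\end{prop}

\begin{proof}
Let $M\in\Gamma$, and let $P\in k[x]\{Y\}$ satisfy $P(Z)=0$. Each $P_\nu(Z)$ is zero by (\ref{basis}), so each $P_\nu(ZM)$ is zero by (\ref{cont}), and $P(ZM)=0$. Hence $P(Z)\mapsto P(ZM)$ is a well-defined endomorphism of the $k[x]$-algebra $k[x]\{Z\}$, commuting with $\Delta_t$. The same construction for $M^{-1}$ gives its inverse, so it extends to an automorphism of the fraction field $K$. This automorphism commutes with $\dx$ because $Z$ and $ZM$ both satisfy (\ref{sys}).
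\end{proof}

\section{The parameterized Schlesinger theorem}

We first recall Riemann's construction, with its proof. We write $\Wr$ for the Wronskian with respect to $x$, the empty Wronskian being $1$.

\begin{lemma}\label{riemann}
Let $h_1,\ldots,h_s\in\calN_S$ have nonzero Wronskian, and suppose that their $\CX$-span is stable under continuation along loops in $\pp\setminus S$. Then the linear differential operator
\[
y\longmapsto \Wr(h_1,\ldots,h_s,y)/\Wr(h_1,\ldots,h_s)
\]
has its coefficients in $\CX(x)$.
\end{lemma}

\begin{proof}
Expand $\Wr(h_1,\ldots,h_s,y)=\sum_{j=0}^s w_j\,y^{(j)}$. Up to sign the $w_j$ are $s\times s$ minors of the matrix of derivatives of $h_1,\ldots,h_s$, so they lie in $\calN_S$, and $w_s=\Wr(h_1,\ldots,h_s)$. A loop multiplies the row $(h_1,\ldots,h_s)$ by an invertible constant matrix, and so multiplies all the $w_j$ by the determinant of that matrix. The coefficients $w_j/w_s$ are therefore single-valued and meromorphic on $\pp\setminus S$.

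Continue the $w_j$ along one path to a punctured disk about $a\in S$. A turn around $a$ multiplies them by a common nonzero constant, say $e^{2\pi i\lambda}$. The functions $u^{-\lambda}w_j$ are then single-valued and of moderate growth, hence meromorphic at $a$. So are their quotients $w_j/w_s$. Being meromorphic on $\pp$, these quotients are rational.
\end{proof}

The Kolchin-closed subsets of $\GL_n(k)$ are the zero sets of subsets of $k\{Y\}$. The following statement contains Theorem 4.2 of \cite{MS}, where $k$ is also required to be differentially closed and to contain the $x_j(t)$.

\begin{theorem}\label{main}
In the setting of Section \ref{growthsec}, suppose that (\ref{sys}) is regular singular at every value of the parameter. Let $k$ be a $\Delta_t$-field containing the coefficients of the entries of $A$ and the entries of the parameterized monodromy matrices, that is, a $\Delta_t$-extension of $F$. Then these matrices generate a Kolchin-dense subgroup $\Gamma$ of the PPV-group $G(k)$ of (\ref{sys}) over $k(x)$.
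\end{theorem}

\begin{proof}
By Proposition \ref{incl}, $\Gamma\subset G(k)$. Let $p\in k\{Y\}$ vanish on $\Gamma$ and let $g\in G(k)$. We must show that $p(g)=0$. By (\ref{basis}) each component $p_\nu$ vanishes on $\Gamma$, so we may assume that $p\in F\{Y\}$.

Let $V\subset F[[x]]$ be the $F$-span of the series $p(ZM)$, $M\in\Gamma$. By the Leibniz rule $p(ZY)$ is a differential polynomial in $Y$ over $F[[x]]$. Every $p(ZM)$ is an $F$-linear combination of its finitely many coefficients, so $V$ has finite dimension $s\ge0$. Choose a basis $f_j=p(Zg_j)$, $1\le j\le s$, with $g_j\in\Gamma$. Its Wronskian is nonzero by the Wronskian criterion in $F((x))$. The operator
\[
L(y)=\frac{\Wr(f_1,\ldots,f_s,y)}{\Wr(f_1,\ldots,f_s)}
\]
has coefficients in $F((x))$ and annihilates $V$. In particular $L(p(Z))=0$.

We claim that these coefficients lie in $F(x)$. Each $f_j^\tau$ is a polynomial over $\CX$ in the entries of the $(\dt^\alpha Z)(x,\tau)$, so it belongs to $\calN_S$ by Lemma \ref{growth}. By (\ref{cont}), its continuation along a loop $\gamma$ is $p(ZM_\gamma g_j)^\tau$. This lies in the $\CX$-span of $f_1^\tau,\ldots,f_s^\tau$, since $p(ZM_\gamma g_j)\in V$. Moreover $\Wr(f_1^\tau,\ldots,f_s^\tau)=\Wr(f_1,\ldots,f_s)^\tau\ne0$. Lemma \ref{riemann} now gives $c^\tau\in\CX(x)$ for each coefficient $c$ of $L$, and Lemma \ref{generic} proves the claim.

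Let $\sigma$ be the automorphism of $K$ with $\sigma(Z)=Zg$. It fixes $k(x)$ and commutes with the derivations, so
\[
L(p(Zg))=\sigma\bigl(L(p(Z))\bigr)=0 .
\]
Thus $\Wr(f_1,\ldots,f_s,p(Zg))=0$ while $\Wr(f_1,\ldots,f_s)\neq0$. By the Wronskian criterion in $k((x))$ there are $c_1,\ldots,c_s\in k$ with
\[
p(Zg)=c_1\,p(Zg_1)+\cdots+c_s\,p(Zg_s).
\]
Setting $x=0$ is a homomorphism $k[[x]]\to k$ that commutes with $\Delta_t$ and sends $Z$ to $I_n$. It gives
\[
p(g)=c_1\,p(g_1)+\cdots+c_s\,p(g_s)=0. \qedhere
\]
\end{proof}

\begin{example}
For $t$ near $2$, the equation
\[
\frac{\partial y}{\partial x}=\Bigl(\frac{t}{x-1}+\frac{t}{tx-1}\Bigr)y
\]
has the singular points $1$, $1/t$ and $\infty$. Here $Z=(1-x)^t(1-tx)$, and $\Gamma$ is generated by $e^{2\pi it}$. The polynomial $p=Y\dt^2Y-(\dt Y)^2$ vanishes on $\Gamma$, and
\[
p(ZY)=Z^2p(Y)-x^2(1-x)^{2t}\,Y^2 .
\]
So $V$ is spanned by $x^2(1-x)^{2t}$, and $L=\dx-2/x-2t/(x-1)$. For $g\in G(k)$ the equation $L(p(Zg))=0$ makes $p(Zg)$ a $k$-multiple of $x^2(1-x)^{2t}$. At $x=0$ this reads $g\,\dt^2g=(\dt g)^2$.
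\end{example}

\begin{thebibliography}{99}

\bibitem{BCD} D. Bl\'azquez Sanz, G. Casale and J. S. D\'iaz Arboleda, \emph{Differential Galois theory and isomonodromic deformations}, SIGMA \textbf{15} (2019), 055.

\bibitem{Ca} H. Cartan, \emph{Th\'eorie \'el\'ementaire des fonctions analytiques d'une ou plusieurs variables complexes}, Hermann, Paris, 1961.

\bibitem{CaSi} P. J. Cassidy and M. F. Singer, \emph{Galois theory of parameterized differential equations and linear differential algebraic groups}, Differential Equations and Quantum Groups, IRMA Lect. Math. Theor. Phys., vol. 9, Eur. Math. Soc., 2007, pp. 113--155.

\bibitem{Dr} T. Dreyfus, \emph{A density theorem in parametrized differential Galois theory}, Pacific J. Math. \textbf{271} (2014), 87--141; arXiv:1203.2904.

\bibitem{FW} R. Feng and M. Wibmer, \emph{Differential Galois groups, specializations and Matzat's conjecture}, arXiv:2209.01581.

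\bibitem{Mi} C. Mitschi, \emph{Some applications of parameterized Picard-Vessiot theory}, Izv. Math. \textbf{80} (2016), 167--188; arXiv:1503.01361.

\bibitem{MS} C. Mitschi and M. F. Singer, \emph{Monodromy groups of parameterized linear differential equations with regular singularities}, Bull. London Math. Soc. \textbf{44} (2012), 913--930; arXiv:1106.2664.

\bibitem{Pa} R. S. Palais, \emph{Some analogues of Hartogs' theorem in an algebraic setting}, Amer. J. Math. \textbf{100} (1978), 387--405.

\bibitem{PuSi} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Grundlehren Math. Wiss., vol. 328, Springer, 2003.

\bibitem{Ri} B. Riemann, \emph{Zwei allgemeine S\"atze \"uber lineare Differentialgleichungen mit algebraischen Coefficienten} (1857), Gesammelte mathematische Werke, Teubner, Leipzig, 1876.

\bibitem{Sei} A. Seidenberg, \emph{Abstract differential algebra and the analytic case}, Proc. Amer. Math. Soc. \textbf{9} (1958), 159--164; II, ibid. \textbf{23} (1969), 689--691.

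\end{thebibliography}

\end{document}
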